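\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Crit}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Concentration of Stable Equilibria up to the Instability Threshold in the Non-Relaxational Spherical $p$-Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equilibria of the non-relaxational spherical $p$-spin dynamics with asymmetry parameter $\tau$. For every $p\ge3$ and every admissible $\tau<1$, the number of equilibria divided by its mean converges to one in $L^2$. The same holds for the number of all stable equilibria exactly when $\tau\ge\tau_c(p)$, the critical value included. Kivimae proved such estimates for $p>9$ and $\tau>0$, and in the stable case only for an exponentially small fraction of the stable equilibria.

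We also resolve the transition from relative to absolute instability on a finer scale. At $\tau=\tau_c(p)$ there are typically $\exp((\kappa+o(1))N^{3/5})$ stable equilibria, and they disappear at $\tau_c(p)-(\sigma_*+o(1))N^{-2/5}$, for explicit constants $\kappa,\sigma_*>0$.
\end{abstract}

\section{Introduction}

May \cite{may} asked whether a large system with random interactions can be expected to have a stable equilibrium. For non-linear systems, the Kac--Rice formula answers this question on average. In this way Fyodorov and Khoruzhenko \cite{FK} found a phase with exponentially many equilibria. Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} divided it into a regime of relative instability, where stable equilibria are numerous but atypical, and a regime of absolute instability, where there are none.

Mean counts need not be typical; see \cite{FPRU,LLR} for recent work in physics. For the gradient flow of the spherical $p$-spin model, they were shown to be typical by Subag \cite{Subag} at low energies, and by Subag and Zeitouni \cite{SZ} at higher energies when $p\ge32$. Kivimae \cite{Kiv} carried their second moment method over to the non-relaxational model of Cugliandolo, Kurchan, Le Doussal and Peliti \cite{CKLP}, which is the subject of this paper.

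Fix $p\ge3$ and $\tau\in[-(p-1)^{-1},1)$. Let $\mathbf f:\R^N\to\R^N$ be the centered Gaussian field with
\[
\E[\mathbf f_i(x)\mathbf f_j(y)]=p\,\delta_{ij}\Big(\frac{x\cdot y}N\Big)^{p-1}+\tau p(p-1)\frac{y_ix_j}{N}\Big(\frac{x\cdot y}N\Big)^{p-2}.
\]
The dynamics on the sphere $|x|^2=N$ is $\dot x=\mathbf f(x)-\lambda(x)x$, where $\lambda(x)=x\cdot\mathbf f(x)/N$. Let $\Crit_{N,tot}$ be the number of equilibria and $\Crit_{N,st}$ the number of linearly stable ones. Let $\Crit_N(u)$ and $\Crit_{N,st}(u)$ be the same counts restricted to $\lambda(x)>u$. Put $\alpha=1+(p-1)\tau$.

Fyodorov \cite{Fyo} showed that $N^{-1}\log\E\Crit_{N,tot}\to\frac12\log(p-1)$. For $\alpha>0$ he also computed the limit of $N^{-1}\log\E\Crit_N(u)$ (see \cite[Theorem 1.4]{Kiv}). There is $E_0>0$ such that this limit is positive for $u<E_0$ and negative for $u>E_0$. Garcia \cite{Garcia} showed that
\[
N^{-1}\log\E\Crit_{N,st}\to\theta_{p,\tau}:=\frac12\log(p-1)-\frac{(p-2)(1+\tau)}{2\alpha}.
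\]
This rate increases with $\tau$ and vanishes at
\[
\tau_c(p)=\frac{(p-2)-\log(p-1)}{(p-1)\log(p-1)-(p-2)}\in(0,1).
\]
With $E_\infty=(1+\tau)\sqrt{p(p-1)}$, the difference $E_0-E_\infty$ has the sign of $\tau-\tau_c(p)$.

We say that a count $X_N$ \emph{concentrates} if $\E[X_N^2]/(\E X_N)^2\to1$, that is, if $X_N/\E X_N\to1$ in $L^2$.

\begin{theorem}[{\cite[Theorem 1.5]{Kiv}}]\label{thm:kiv}
Let $p>9$ and $\tau\in(0,1)$. Then $\Crit_N(u)$ concentrates for $u\in[-\infty,E_0)\setminus\{E_\infty\}$, and $\Crit_{N,st}(u)$ concentrates for $u\in(E_\infty,E_0)$.
\end{theorem}

Letting $u\downarrow E_\infty$ identifies the exponential growth rate of $\Crit_{N,st}$ when $\tau>\tau_c(p)$. However, for fixed $u>E_\infty$ the count $\Crit_{N,st}(u)$ is an exponentially small fraction of $\Crit_{N,st}$, and at $\tau=\tau_c(p)$ the range of $u$ is empty. Our main result removes all of these restrictions.

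\begin{theorem}\label{thm:main}
Let $p\ge3$ and $\tau\in[-(p-1)^{-1},1)$.
\begin{enumerate}
\item[(i)] $\Crit_{N,tot}$ concentrates. More generally, the number of equilibria with $\lambda$ in a Borel set $B_N$ concentrates whenever its mean grows faster than every power of $N$. In particular, if $\alpha>0$ then $\Crit_N(u)$ concentrates for all $u<E_0$.
\item[(ii)] If $\tau\ge\tau_c(p)$, then $\Crit_{N,st}$ concentrates, and so does $\Crit_{N,st}(u)$ for all $u<E_0$.
\end{enumerate}
\end{theorem}

If $\tau<\tau_c(p)$ there are no stable equilibria with high probability, and if $u>E_0$ the same is true of equilibria with $\lambda>u$. It may be surprising that $\tau=\tau_c(p)$ is allowed in (ii), as $\theta_{p,\tau}=0$ there. The reason is that the mean has a large positive correction. Define
\[
A_{p,\tau}=\frac{p-2}{\alpha},\qquad
\kappa_{p,\tau}=\frac57A_{p,\tau}^{7/5}\Big(\frac{15\pi(1-\tau^2)}8\Big)^{2/5}\Big(\frac{1+\tau}2\Big)^{3/5}.
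\]

\begin{theorem}\label{thm:mean}
For $p\ge3$, uniformly for $\tau$ in compact subsets of $(-(p-1)^{-1},1)$,
\[
\log\E\Crit_{N,st}=N\theta_{p,\tau}+\kappa_{p,\tau}N^{3/5}+O(N^{2/5}\log N).
\]
\end{theorem}

Our last result shows that this correction governs the typical behavior across the transition.

\begin{theorem}\label{thm:window}
Let $p\ge3$ and $\tau=\tau_c(p)-\sigma N^{-2/5}$ with $\sigma\in\R$ fixed. Write $A,\kappa$ for the constants above evaluated at $\tau_c(p)$, and put $\sigma_*=2\kappa/A^2$. If $\sigma>\sigma_*$, then $\P(\Crit_{N,st}=0)\to1$. If $\sigma<\sigma_*$, then $\Crit_{N,st}$ concentrates and
\[
N^{-3/5}\log\Crit_{N,st}\to\kappa\,(1-\sigma/\sigma_*)\quad\text{in probability.}
\]
\end{theorem}

We do not treat the boundary values $u=E_0$ and $\sigma=\sigma_*$, nor the gradient case $\tau=1$.

\subsection{Methods}

As in \cite{Subag,SZ,Kiv}, we write the second moment as an integral over the overlap $r$ of two equilibria. The new difficulty is that a typical stable equilibrium has $E_\infty-\lambda$ of order $N^{-2/5}$. At this level, stability of the Jacobian is an event of probability $\exp(-cN^{3/5})$, and we must track two correlated events of this kind.

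For $r$ near zero, the earlier works compare the two Jacobians with independent ones by perturbation theory, which requires $p$ to be large. We instead expand the Kac--Rice weight in Wiener chaos. The level-$k$ inequality (see \cite[Section 9.5]{OD}) handles events of probability $\exp(-o(N^{1/2}))$, which is not enough for stability. We improve it for functions of a matrix that are invariant under conjugation.

For $r$ near one, and in the critical window, pairs of equilibria have the same exponential rate as orthogonal pairs. We show that conditioning on a nearby equilibrium does not change the leading order of the cost of stability. This is done by averaging over the direction of the second point.

We also need the cost of stability itself, weighted by a determinant. For a wall at macroscopic distance from the spectral edge, the large deviation problem was recently solved in \cite{half1,half2,half3}, and the exponent $7/2$ appears in \cite{half2}. Our wall is at mesoscopic distance, so we include a direct proof of the estimate we use.

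\subsection{Structure}

Section \ref{sec:outline} deduces the theorems from a series of technical statements. Those concerning pairs of equilibria are proved in Sections \ref{sec:two}, \ref{sec:orth} and \ref{sec:near}, and those concerning a single random matrix in Section \ref{sec:rmt}. Covariance computations are collected in Appendix \ref{app}.

\subsection{Notation}

Throughout, $n=N-1$ is large and $d=p-1$. We drop the subscripts from $\theta,A,\kappa$. Constants $c,C>0$ may depend on $p$ and on parameters declared fixed. They are uniform for $\tau$ in compact subsets of $(-1/d,1)$, and the fixed value $\tau=-1/d$ is also allowed. A factor $n^{O(1)}$ lies between $n^{-C}$ and $n^C$, and $\|\cdot\|_m$ is the $L^m$ norm of a random variable.

We work on the unit sphere, whose area is $\omega_N$, with $f(x)=p^{-1/2}\mathbf f(\sqrt Nx)$. Comparing covariances, we may take
\begin{equation}\label{eq:decomp}
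f(x)=\frac{\sqrt\alpha}{p}\nabla\xi(x)+\sqrt{\frac{d(1-\tau)}p}\,\mathsf A(x)x .
\end{equation}
Here $\xi$ has covariance $(x\cdot y)^p$, and $\mathsf A$ is an independent antisymmetric matrix whose entries above the diagonal are independent with covariance $(x\cdot y)^{p-2}$. Given an orthonormal basis $(e_i)_{i\le n}$ of $x^\perp$, put
\[
F^x_i=e_i\cdot f(x),\qquad G^x_{ij}=d^{-1/2}e_i\cdot Df(x)e_j,\qquad \xi^x=\xi(x).
\]
These three objects are independent, and $F^x,\xi^x$ are standard Gaussian. The matrix $G^x$ has the law of the real elliptic matrix $G$, which is centered Gaussian with
\[
\E[G_{ij}G_{kl}]=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}.
\]
We always use the abbreviations
\[
a=\sqrt{\alpha/d}\;\xi=\sqrt{N/(pd)}\;\lambda,\qquad a_*=(1+\tau)\sqrt n,\qquad \zeta=\Tr G/\sqrt{n(1+\tau)} .
\]
Equilibria are the zeros of $F$, and the Jacobian there is $\sqrt d\,(G^x-a)$. Let $\St(a)$ be the event that all eigenvalues of $G$ have real part less than $a$, and let $q_n(a)=\P(\St(a))$.

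A \emph{class} $\cA$ is a Borel set of pairs $(\xi,G)$ that is invariant under orthogonal conjugation of $G$. Let $\Crit(\cA)$ count the equilibria with $(\xi^x,G^x)\in\cA$. Let $\Crit_2(\cA,I)$ count the ordered pairs $(x,y)$ of these with $r=x\cdot y\in I$. We write $s=\sqrt{1-r^2}$. For $B\subset\R$, the class $\{\xi\in B\}$ is denoted $[B]$, and its intersection with $\St(a)$ is denoted $[B]_{st}$.

Finally, define monic polynomials $\mathsf H_j$ by $\sum_j\mathsf H_j(z)u^j/j!=e^{uz-\tau u^2/2}$, and set
\[
\Lambda(a)^2=n!\sum_{j=0}^n\frac{\mathsf H_j(a)^2}{j!},\qquad
\varrho(\xi)=\frac{d^{n/2}}{\sqrt{n!}}\Lambda(a)e^{-\xi^2/2}.
\]

\section{Outline of the Proofs for Theorems \ref{thm:main}, \ref{thm:mean} and \ref{thm:window}}\label{sec:outline}

The Kac--Rice formula (see \cite[Chapter 6]{AW} and \cite[Appendix B]{Kiv}) gives
\begin{equation}\label{eq:KR1}
\E\Crit(\cA)=\omega_N\Big(\frac d{2\pi}\Big)^{n/2}\E\phi,\qquad \phi(\xi,G)=|\det(G-a)|\one_\cA(\xi,G).
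\end{equation}
By Stirling's formula the prefactor is $n^{O(1)}d^{n/2}/\sqrt{n!}$. The next two statements are proved in Section \ref{sec:rmt}.

\begin{lemma}\label{lem:moments}
For fixed $m\ge1$ we have $\|\det(G-a)\|_m=n^{O(1)}\Lambda(a)$, uniformly in $a\in\R$. Moreover $\Lambda(a)\le C\sqrt{n!}\,e^{a^2/(2(1+\tau))}$, and this is sharp up to a factor $n^{O(1)}$ when $|a|\le a_*-n^{-1/3}$.
\end{lemma}

\begin{proposition}\label{prop:wall}
Let $\gamma=\frac{16}{105\pi(1-\tau^2)}\big(\frac2{1+\tau}\big)^{3/2}$. Let $a=a_*-t$ with $n^{-1/4}\le t\le n^{1/4}$, and put $\bar t=\max(t,n^{1/10})$. Then for $k=0,1$,
\[
\log\E\big[|\det(G-a)|^k\one_{\St(a)}\big]=k\log\Lambda(a)-\gamma n^{1/4}t^{7/2}+O(\bar t^{\,4}\log n).
\]
Also, $q_n(a_*+\epsilon\sqrt n)\ge1-e^{-cn}$ for each fixed $\epsilon>0$.
\end{proposition}

By Lemma \ref{lem:moments},
\begin{equation}\label{eq:rho}
\E\Crit([B])=n^{O(1)}\int_B\varrho,\qquad \varrho(\xi)\le Cd^{n/2}e^{-g_1\xi^2},\qquad g_1:=\frac{d-1}{2d(1+\tau)} .
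\end{equation}
When $\alpha>0$ and $a=a_*-t$, we have
\begin{equation}\label{eq:rhot}
d^{n/2}e^{-g_1\xi^2}=\exp\Big(n\theta+A\sqrt n\,t-\frac{At^2}{2(1+\tau)}\Big).
\end{equation}
Let $B_-$, $B_*$, $B_+$ be the sets of $\xi$ for which $t>n^{1/4}$, $|t|\le n^{1/4}$ and $t<-n^{1/4}$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By Cauchy--Schwarz, the monotonicity of $q_n$, and the estimates above,
\begin{equation}\label{eq:tails}
\E\Crit([B_-]_{st})\le e^{Cn}q_n(a_*-n^{1/4})^{1/2}\le e^{-cn^{9/8}},\qquad \E\Crit([B_+])\le e^{n\theta-cn^{3/4}} .
\end{equation}
The range $t\le n^{-1/4}$ contributes at most $e^{n\theta+Cn^{1/4}}$ to $\E\Crit_{N,st}$. For $n^{-1/4}\le t\le n^{1/4}$, the integrand in \eqref{eq:KR1} is
\[
\exp\big(n\theta+A\sqrt n\,t-\gamma n^{1/4}t^{7/2}+O(\bar t^{\,4}\log n)\big).
\]
The error is $o(n^{1/4}t^{7/2})$ when $t\ge n^{1/10}$, so only $t=O(n^{1/10})$ matters. There it is $O(n^{2/5}\log n)$. It remains to substitute $t=xn^{1/10}$ and note that
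\[
\max_{x>0}\,(Ax-\gamma x^{7/2})=\tfrac57A\,\big(2A/(7\gamma)\big)^{2/5}=\kappa.\qedhere
\]
\end{proof}

The same maximization shows that, for each fixed $\vartheta\in(0,1]$,
\begin{equation}\label{eq:power}
\sup_{\xi\in B_*}\varrho(\xi)\,q_n(a)^\vartheta\le\exp\big(n\theta+\vartheta^{-2/5}\kappa n^{3/5}+o(n^{3/5})\big).
\end{equation}

We turn to the second moment. Almost surely all equilibria are non-degenerate. B\'ezout's theorem, applied to the system $f(x)=\ell x$, $|x|^2=1$, then bounds their number by $2d^N$. Thus
\begin{equation}\label{eq:bezout}
\E[\Crit(\cA)^2]\le 2d^N\,\E\Crit(\cA).
\end{equation}
By \eqref{eq:rho} we may therefore fix $K$ so that the number of equilibria with $|\xi|>K\sqrt n$ tends to zero in $L^2$. \emph{From now on every class is intersected with $\{|\xi|\le K\sqrt n\}$.}

For $r\in[0,1)$ define
\begin{gather*}
b_\pm=1-r^{2d}\pm\tau d\,r^{d-1}s^2,\qquad g_\pm=\frac{\pm r^{d+1}-r^{2d}}{b_\pm},\\
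h(r)=\frac12\log\frac{1-r^2}{1-r^{2d}},\qquad \chi(r)=\frac{g_+}{g_1},\qquad Q(r)=h(r)+\frac{\chi(r)}2\log d,
\end{gather*}
and extend $h,\chi,Q$ evenly. The AM--GM inequality gives $1-r^{2d}\ge dr^{d-1}s^2$, so $b_\pm\ge cs^2$. The inequality $Q\le0$ goes back to \cite[Lemma 7]{Subag} and \cite[Section 6]{Kiv}. We give a short proof, along with the following refinements.

\begin{lemma}\label{lem:Q}
We have $Q\le0$ and $0\le\chi\le1$. For fixed $\epsilon>0$ and $|r|\ge\epsilon$, we have $\chi\ge c$, $1-\chi\le Cs^2$ and $Q\le-cs^2$.
\end{lemma}

The next three propositions deal with general, nearly orthogonal, and nearly parallel pairs.

\begin{proposition}\label{prop:two}
For all Borel sets $B\subset\R$ and $I\subset(-1,1)$,
\[
\E\Crit_2([B],I)\le n^C\sup_{r\in I}e^{nQ(r)}\big(\E\Crit([B])\big)^{2-\chi(r)} .
\]
\end{proposition}

\begin{proposition}\label{prop:orth}
Let $\cA=\cA_n$ be classes, assumed to be of the form $[B]$ if $\alpha=0$. Suppose that $\phi$ from \eqref{eq:KR1} satisfies, for each fixed $m$,
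\begin{equation}\label{eq:hyp}
\E_\xi\|\phi(\xi,\cdot)\|_m\le e^{O(n^{3/5})}\,\E\phi,\qquad \E\big[\phi\,e^{\zeta^2/8}\big]\le e^{o(\sqrt n)}\,\E\phi .
\end{equation}
Then $\E\Crit_2(\cA,[-\epsilon,\epsilon])\le(1+o(1))(\E\Crit(\cA))^2$ for some fixed $\epsilon>0$.
\end{proposition}

\begin{proposition}\label{prop:near}
If $\tau$ stays in a compact subset of $(0,1)$ and $n\theta\le n^{7/9}$, then
\[
\E\Crit_2\big([B_*]_{st},\{0<s\le n^{-1/9}\}\big)\le e^{o(n^{3/5})}\,\E\Crit_{N,st}.
\]
\end{proposition}

Pairs with $r=\pm1$ number at most $2\Crit(\cA)$, and will always be negligible. We first treat the count of all stable equilibria.

\begin{proposition}\label{prop:stable}
If $\tau=\tau_N$ stays in a compact subset of $(0,1)$ and $\E\Crit_{N,st}\ge e^{cn^{3/5}}$, then $\Crit_{N,st}$ and $\Crit([B_*]_{st})$ concentrate, and the ratio of their means tends to one.
\end{proposition}

\begin{proof}
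Put $M=\E\Crit_{N,st}$, so that $M\ge\max(e^{n\theta},e^{cn^{3/5}})$ by Theorem \ref{thm:mean}. By \eqref{eq:tails} and \eqref{eq:bezout}, $\Crit([B_-]_{st})\to0$ in $L^2$. By Proposition \ref{prop:two} and \eqref{eq:tails},
\[
\E[\Crit([B_+])^2]\le n^C\big(1+\E\Crit([B_+])\big)^2=o(M^2).
\]
It remains to consider $\cA=[B_*]_{st}$, whose mean is $(1+o(1))M$.

We check \eqref{eq:hyp}. We have $\|\phi(\xi,\cdot)\|_m\le n^C\Lambda(a)q_n(a)^{1/(2m)}$, so the first condition follows from \eqref{eq:power}. For the second, $G-a$ is a function of the traceless part of $G$ and of $a-\Tr G/n$. It is therefore independent of
\[
\zeta'=\zeta+\sqrt{d(1+\tau)/(\alpha n)}\;\xi .
\]
On $B_*$ we have $|\zeta-\zeta'|\le C$, so $e^{\zeta^2/8}\le Ce^{\zeta'^2/4}$. Since $\Var\zeta'\to1$,
\[
\E[\phi e^{\zeta^2/8}]\le C\,\E\big[|\det(G-a)|\one_{\St(a)}\big]\le C'\,\E\phi .
\]
Hence overlaps $|r|\le\epsilon$ contribute at most $(1+o(1))M^2$.

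For $|r|>\epsilon$ we use the bound $\E\Crit([B_*])\le e^{n\theta+Cn^{3/4}}$, which follows from \eqref{eq:rhot}. If $n\theta\ge n^{7/9}$, Proposition \ref{prop:two} and Lemma \ref{lem:Q} bound the contribution by $e^{(2-c)n\theta+Cn^{3/4}}=o(M^2)$. Otherwise, they bound the part with $s\ge n^{-1/9}$ by $e^{-cn^{7/9}+Cn^{3/4}}M^2=o(M^2)$. By Proposition \ref{prop:near}, the remaining part is at most $e^{o(n^{3/5})}M=o(M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Since $\partial_\tau\theta=A^2/2$, Theorem \ref{thm:mean} gives
$N^{-3/5}\log\E\Crit_{N,st}\to\kappa-\sigma A^2/2$.
Apply Markov's inequality if this limit is negative, and Proposition \ref{prop:stable} if it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\cA\subset[B]$ and $\E\Crit(\cA)\ge e^{-o(\sqrt n)}\E\Crit([B])$. By Lemma \ref{lem:moments} and Cauchy--Schwarz, both left sides in \eqref{eq:hyp} are at most $n^C\E[\Lambda(a)\one_B(\xi)]$. So \eqref{eq:hyp} holds, and Propositions \ref{prop:two} and \ref{prop:orth} give
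\begin{equation}\label{eq:second}
\E[\Crit(\cA)^2]\le(1+o(1))(\E\Crit(\cA))^2+n^C\big(1+\E\Crit([B])\big)^{2-c}.
\end{equation}
Taking $\cA=[B]$ proves (i). This includes the total count, since $\E\Crit_{N,tot}=n^{O(1)}d^{n/2}$ by Lemma \ref{lem:moments}.

Now let $\tau\ge\tau_c(p)$. Proposition \ref{prop:stable} applies, by Theorem \ref{thm:mean}. It also covers $u<E_\infty$, because then $\Crit([B_*]_{st})\le\Crit_{N,st}(u)\le\Crit_{N,st}$.

For $E_\infty\le u<E_0$, let $B=\{\lambda>u\}$ and $\cA=[B]_{st}$. As $\E\Crit([B])$ grows exponentially, \eqref{eq:second} finishes the proof once we check that $\E\Crit(\cA)\ge e^{-o(\sqrt n)}\E\Crit([B])$. If $u>E_\infty$, the ratio of these means tends to one, by Cauchy--Schwarz and the last claim of Proposition \ref{prop:wall}. If $u=E_\infty$, then $B=\{a>(1+\tau)\sqrt N\}$ and $\E\Crit([B])\le n^Ce^{n\theta}$. The function $\E[|\det(G-a)|\one_{\St(a)}]$ is non-decreasing in $a$. Proposition \ref{prop:wall} with $t=n^{-1/4}$ thus gives $\E\Crit(\cA)\ge e^{n\theta-O(n^{2/5}\log n)}$.
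\end{proof}

\section{Proofs of Lemma \ref{lem:Q} and Proposition \ref{prop:two}}\label{sec:two}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Write $r=e^{-t}$, and let $\langle\cdot\rangle$ denote the uniform average over $y\in[1,d]$. The function $J(y)=\sinh(yt)/(yt)\ge1$ is convex and increasing. Direct substitution, followed by $\tau\le1$ and convexity, gives
\[
\chi=\langle e^{-yt}\rangle\frac{1+\tau}{J(d)+\tau J(1)}\le\frac{2\langle e^{-yt}\rangle}{J(d)+J(1)}\le\frac{\langle e^{-yt}\rangle}{\langle J\rangle}.
\]
In particular $0<\chi<1$. The functions $e^{-yt}$, $1/J(y)$ and $1/y$ are strictly decreasing. So Chebyshev's integral inequality and Jensen's inequality give
\[
-2h=\int_1^d\frac{e^{-yt}}{J(y)}\frac{dy}y>\langle e^{-yt}\rangle\langle1/J\rangle\log d\ge\chi\log d .
\]
Thus $Q<0$ on $(0,1)$. As $t\to0$, the same formulas give $\chi=1-\frac{d+1}2t+O(t^2)$ and $Q=\frac t2\big(d-1-\frac{d+1}2\log d\big)+O(t^2)$. The coefficient of $t$ in $Q$ is negative for $d>1$, and compactness completes the proof.
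\end{proof}

Fix $x,y$ with $x\cdot y=r\in(-1,1)$. At both points we use the same orthonormal basis $e_1,\dots,e_{n-1}$ of $\{x,y\}^\perp$. We complete it by $(y-rx)/s$ at $x$ and by $(x-ry)/s$ at $y$. Write
\[
G^x=\begin{pmatrix}H^x&W^x\\(V^x)^T&S^x\end{pmatrix},\qquad S^x\in\R,
\]
and similarly at $y$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cov}
\begin{enumerate}
\item[(a)] The pair $(H^x,H^y)$, the $n-1$ vectors $(F_i^z,V_i^z,W_i^z)_{z=x,y}$, and the vector $(\xi^z,F_n^z,S^z)_{z=x,y}$ are independent. The matrices $H^x,H^y$ are elliptic of size $n-1$, with correlation $r^{d-1}$.
\item[(b)] For $i<n$ we have $\E F_i^xF_i^y=r^d$. Conditioning on $F_i^x=F_i^y=0$ multiplies the density of $(V_i^x,W_i^x)$ by a constant times $e^{-\beta(W_i^x)^2/2}$, where
\[
\frac1{1+\beta}=1-\frac{dr^{2d-2}s^2}{1-r^{2d}} .
\]
In particular $\beta=O(r^2)$ as $r\to0$, and $\beta\asymp s^{-2}$ as $s\to0$.
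\item[(c)] The following formulas hold, also with $x$ and $y$ exchanged:
\begin{gather*}
\E\xi^x\xi^y=r^{d+1},\qquad \E\xi^xF_n^y=\sqrt\alpha\,sr^d,\qquad \E F_n^xF_n^y=-r^{d+1}+\tau ds^2r^{d-1},\\
\E S^x\xi^y=\sqrt{\alpha d}\,s^2r^{d-1},\qquad \E S^xF_n^y=\sqrt d\,s\big(\tau(d-1)s^2r^{d-2}-(1+\tau)r^d\big).
\end{gather*}
\end{enumerate}
\end{lemma}

Let $\E_r$ denote expectation given $F^x=F^y=0$, $\xi^x=\xi_1$ and $\xi^y=\xi_2$. Let $a_k$ correspond to $\xi_k$, and put $D^x=|\det(G^x-a_1)|$ and $D^y=|\det(G^y-a_2)|$. As in \cite[Section 3]{Kiv}, the Kac--Rice and co-area formulas give $\E\Crit_2(\cA,I)=\int_I\int_{\R^2}\mathcal I\,d\xi_1d\xi_2\,dr$, where
\begin{equation}\label{eq:KR2}
\mathcal I=\frac{\omega_N\omega_{N-1}d^n}{(2\pi)^{n-1}}\,\frac{e^{(n-1)h(r)}}s\,p_r\,\E_r\big[D^xD^y\one_\cA(\xi_1,G^x)\one_\cA(\xi_2,G^y)\big].
\end{equation}
Here $p_r$ is the density of $(\xi^x,\xi^y,F_n^x,F_n^y)$ at $(\xi_1,\xi_2,0,0)$.

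Let $r\ge0$, and put $\xi_\pm=(\xi_1\pm\xi_2)/\sqrt2$. By Lemma \ref{lem:cov}(c), the normalized sum and difference of $(\xi^x,F_n^x)$ and $(\xi^y,F_n^y)$ are independent, and their covariance matrices have determinants $b_\pm$. Inverting these matrices gives
\[
p_r=\frac1{4\pi^2\sqrt{b_+b_-}}\exp\Big(-\frac{(1-g_+)\xi_+^2+(1-g_-)\xi_-^2}2\Big).
\]
Note that $g_-\le0\le g_+$, and set $R=|g_-|^{1/2}|\xi_-|$. We have $\xi_+^2\le\xi_1^2+\xi_2^2$, and \eqref{eq:rho} gives $e^{g_+\xi_k^2/2}\le(Cd^{n/2}/\varrho(\xi_k))^{\chi/2}$. Therefore
\begin{equation}\label{eq:I}
\mathcal I\le n^Cs^{-3}e^{nQ(r)-R^2/2}\big(\varrho(\xi_1)\varrho(\xi_2)\big)^{1-\chi/2}\,\frac{\E_r[D^xD^y\one_\cA(\xi_1,G^x)]}{\Lambda(a_1)\Lambda(a_2)} .
\end{equation}
Replacing $y$ by $-y$ preserves $|\xi^y|$, $D^y$ and the event $F^y=0$, and $\varrho$ is even. So the bounds that we derive from \eqref{eq:I} apply to $r<0$ as well. The next lemma is also proved in Appendix \ref{app}.

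\begin{lemma}\label{lem:column}
Let $r\ge0$. Under $\E_r$, the entries of the last column of $G^x-a_1$ have $L^2$ norm at most $Cs(1+|\xi_1|+|\xi_2|+R)$. If $\alpha>0$ and $s$ is small, then also
\[
\Var_rS^x\asymp s^2,\qquad|\E_rS^x-a_1|\le C(s^2|\xi_+|+sR).
\]
\end{lemma}

\begin{lemma}\label{lem:laplace}
Fix $k$ and $m$. Let $M$ be an $n$-by-$n$ Gaussian matrix. Suppose that deleting $k$ given rows and the corresponding columns leaves a block with the law of the same block of $G-a$. Suppose that the entries of the $i$-th deleted column have $L^2$ norm at most $\eta_i$, and that all other entries have $L^2$ norm at most $n$. Then $\|\det M\|_m\le n^C\Lambda(a)\prod_i\eta_i$.
\end{lemma}

\begin{proof}
Expand along the deleted columns, and then along the deleted rows that remain. This gives at most $n^{2k}$ terms. Each is a product of one entry from each deleted column, at most $k$ other entries, and a minor of the block of size at least $n-2k$.

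Such a minor has the law of a partial derivative of $\pm\det(G-a)$ in at most $2k$ entries. Condition on all entries except these and their transposes. Then $\det(G-a)$ is a polynomial of bounded degree in a bounded number of non-degenerate Gaussian variables. By equivalence of norms in finite dimension, the minor has $L^{2m}$ norm at most $C\|\det(G-a)\|_{2m}$. Conclude with H\"older's inequality and Lemma \ref{lem:moments}.
\end{proof}

Together the two lemmas give, for $|\xi_1|,|\xi_2|\le K\sqrt n$ and fixed $m$,
\begin{equation}\label{eq:D}
\E_r[(D^x)^m]^{1/m}\le n^Cs(1+R)\Lambda(a_1),
\end{equation}
and likewise for $D^y$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
By \eqref{eq:I} and \eqref{eq:D},
$\mathcal I\le n^Cs^{-1}e^{nQ}(\varrho(\xi_1)\varrho(\xi_2))^{1-\chi/2}$.
Since $B\subset[-K\sqrt n,K\sqrt n]$, H\"older's inequality gives $\int_B\varrho^{1-\chi/2}\le n^C(\int_B\varrho)^{1-\chi/2}$. Now use \eqref{eq:rho} and $\int_{-1}^1s^{-1}dr<\infty$.
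\end{proof}

\section{Proof of Proposition \ref{prop:orth}}\label{sec:orth}

Let $G_0$ be the traceless part of $G$. We call the last row and column of $G_0$ its \emph{border} $X$. We call the traceless part of the remaining block its \emph{core} $Z$. These are independent and determine $G_0$. For $\rho\in[0,1]$ define
\[
\cS_\rho\phi(Z,X)=\E_{Z'}\,\phi\big(\sqrt\rho\,Z+\sqrt{1-\rho}\,Z',X\big),
\]
where $Z'$ is an independent copy of $Z$. A function of $G_0$ is \emph{invariant} if it is unchanged by orthogonal conjugation. Put $L=\lfloor n^{5/8}\rfloor$.

We will show that $\cS_\rho$ nearly flattens invariant functions, although it does not act on the border. Let $\phi_k$ be the projection of $\phi$ on the $k$-th Wiener chaos. We use Wick's formula and the hypercontractive bound $\|\phi_k\|_m\le m^{k/2}\|\phi_k\|_2$ for $m\ge2$; see \cite{Janson}.

Choose $c_1,c_2$ with $c_1^2+c_2^2=1$ and $2c_1c_2=\tau$. The invertible map $M\mapsto c_1M+c_2M^T$ sends the ensemble with parameter $0$ to the one with parameter $\tau$. It commutes with conjugation and respects the trace, the core and the border. We may thus take $\tau=0$ in the next two lemmas.

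\begin{lemma}\label{lem:level}
Let $\phi$ be an invariant function of $G_0$ with $\|\phi\|_1\le1$ and $\|\phi\|_2\le e^L$. Then
\[
\|\phi_k\|_2^2\le(CL/k)^k\quad(1\le k\le L),\qquad \|\phi_k\|_2^2\le(CL)^{k/2}\quad(1\le k\le\sqrt L).
\]
\end{lemma}

\begin{proof}
Let $\ell=2\lceil L/k\rceil$, so that $\ell k\le4L$, and let $\ell'$ be the conjugate exponent. By interpolation, $\|\phi\|_{\ell'}\le e^{2L/\ell}\le e^k$. Hence $\|\phi_k\|_2^2=\E[\phi\phi_k]\le e^k\ell^{k/2}\|\phi_k\|_2$. This is the first bound, which is the usual level-$k$ inequality.

For the second, let $\mathsf T=\E[\phi\,{:}G^{\otimes k}{:}]\in(\R^n)^{\otimes2k}$, where the colons denote Wick ordering. Then $\|\phi_k\|_2^2=|\mathsf T|^2/k!$. Each of the $k$ factors has two \emph{slots}, namely its row index and its column index.

The tensor $\mathsf T$ is $O(n)$-invariant. By the first fundamental theorem of invariant theory, it lies in the span of the tensors $\delta_\pi$, where $\pi$ is a pairing of the $2k$ slots and $\delta_\pi$ is the corresponding product of Kronecker symbols. Their Gram matrix has non-negative entries, diagonal $n^k$, and row sums $n(n+2)\cdots(n+2k-2)\le\frac32n^k$. Its eigenvalues are thus at least $n^k/2$. There are at most $2^kk!$ pairings, so
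\[
\|\phi_k\|_2^2\le2^{k+1}n^{-k}\max_\pi\langle\mathsf T,\delta_\pi\rangle^2 .
\]
If $\pi$ pairs the two slots of one factor, then $\langle\mathsf T,\delta_\pi\rangle=0$, since $\phi$ does not depend on $\Tr G$. Fix any other $\pi$, and put $\mathcal W=\langle{:}G^{\otimes k}{:},\delta_\pi\rangle$. Then $|\langle\mathsf T,\delta_\pi\rangle|\le e^k\|\mathcal W\|_\ell$. With $E=\ell k/2$, it therefore suffices to prove
\begin{equation}\label{eq:wick}
\E[\mathcal W^\ell]\le n^E(CL)^{E/2}.
\end{equation}

By Wick's formula, $\E[\mathcal W^\ell]=\sum_\varsigma n^{\mathrm{cyc}(\varsigma)}$. Here $\varsigma$ ranges over the pairings of the $2E$ factors that have no pair inside a single copy of $\mathcal W$. Such a pairing matches row slots to row slots and column slots to column slots. This matching and the $\ell$ copies of $\pi$ form $\mathrm{cyc}(\varsigma)$ cycles.

There are $2E$ edges coming from $\pi$, and each cycle contains at least two of them. Call a cycle \emph{short} if it contains exactly two, and let $E-j$ be the number of short cycles. The other cycles contain $2j$ such edges in total, so
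\[
\mathrm{cyc}(\varsigma)\le E-j+2j/3=E-j/3 .
\]

Form a multigraph whose vertices are the $E$ pairs of $\varsigma$. For each short cycle, join the two pairs through which it passes. All degrees are at most two. There are no loops, because $\pi$ joins neither the two slots of a factor nor slots in different copies. The components are therefore $j$ paths, possibly trivial, and some cycles with at least two vertices. There are at most $(E+j)/2$ components in all.

Suppose that we know which slots lie on short cycles. Then a pair of $\varsigma$ determines its neighbors in the multigraph, by following $\pi$ from two matched slots. So $\varsigma$ is determined by this set of slots, one marked factor in each component, and the partners of the marked factors. This leaves at most $2^{4E}2^{2E}(2E)^{(E+j)/2}$ choices for each $j$. Hence
\[
\E[\mathcal W^\ell]\le(64n)^E(2E)^{E/2}\sum_{j=0}^E\big(\sqrt{2E}\,n^{-1/3}\big)^j .
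\]
Since $2E\le4L\le n^{2/3}$, this proves \eqref{eq:wick}.
\end{proof}

\begin{lemma}\label{lem:flat}
Fix $m\ge2$ and $\eta>0$. There is $\epsilon>0$ such that for all $\rho\le\epsilon$ and all invariant $\phi$,
\[
\|\cS_\rho\phi-\E\phi\|_m\le Cn^{-1/64}e^{\eta n\rho^2}\big(\|\phi\|_1+e^{-L}\|\phi\|_{2m}\big).
\]
\end{lemma}

\begin{proof}
Normalize the last bracket to be one. On the space of traceless matrices, let $\Pi$ be the orthogonal projection onto the complement of the cores. With $\mathsf T$ as above,
\[
k!\,\|\cS_\rho\phi_k\|_2^2=\langle\mathsf T,(\Pi+\rho(I-\Pi))^{\otimes k}\mathsf T\rangle .
\]
Let $e$ be the last basis vector. For traceless $M$ we have $|\Pi M|^2\le|Me|^2+|M^Te|^2$. So the form $\Pi^{\otimes j}$ is dominated by a sum of $2^j$ operators, each of which applies $ee^T$ in $j$ slots. By invariance of $\mathsf T$ we may average $e$ over the sphere. For independent uniform $e,e'$,
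\[
\|\E(ee^T)^{\otimes j}\|_{op}^2\le\|\E(ee^T)^{\otimes j}\|_{HS}^2=\E(e\cdot e')^{2j}\le(j/n)^j .
\]
Bound $\Pi+\rho(I-\Pi)$ by $\Pi+\rho I$ in $k'=\min(k,L)$ factors, and by $I$ in the others. The binomial expansion then gives
\begin{equation}\label{eq:contract}
\|\cS_\rho\phi_k\|_2^2\le\big(\rho+2\sqrt{k'/n}\big)^{k'}\|\phi_k\|_2^2 .
\end{equation}

Let $k\le L$. The inequality $(2+y)^{1/2}\le Ce^{\eta y^2}$, with $y=\rho\sqrt{n/k}$, shows that
\[
\big(\rho+2\sqrt{k/n}\big)^{k/2}\le C^k(k/n)^{k/4}e^{\eta n\rho^2}.
\]
Use the second bound of Lemma \ref{lem:level} for $k\le\sqrt L$, and the first for larger $k$. With hypercontractivity this yields
\[
\sum_{k=1}^L\|\cS_\rho\phi_k\|_m\le e^{\eta n\rho^2}\sum_{k\ge1}\big(CL^{3/2}/n\big)^{k/4}\le Cn^{-1/64}e^{\eta n\rho^2}.
\]
The remainder $\cS_\rho(\phi-\sum_{k\le L}\phi_k)$ has $L^2$ norm at most $(2\epsilon)^{L/2}e^L$, by \eqref{eq:contract}. Its $L^{2m}$ norm is at most $C^L$, by hypercontractivity. By interpolation, its $L^m$ norm is at most $e^{-L}$ if $\epsilon$ is small.
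\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Assume first that $(d,\tau)\ne(2,-1/2)$. Put $Y=(\xi,\zeta)$, and let $\phi_Y$ be $\phi$ regarded as an invariant function of $G_0$ for fixed $Y$. In \eqref{eq:KR2} we also condition on $\zeta^x$ and $\zeta^y$. This gives
\begin{equation}\label{eq:ratio}
\frac{\E\Crit_2(\cA,[-\epsilon,\epsilon])}{(\E\Crit(\cA))^2}=\frac{\omega_{N-1}}{\omega_N}\int_{-\epsilon}^\epsilon\frac{e^{(n-1)h(r)}}s\,\frac{\E[\mathcal R_r\Delta_r]}{(\E\phi)^2}\,dr .
\end{equation}
The expectation is over independent standard Gaussian vectors $Y_1,Y_2$. The factor $\mathcal R_r$ is the density of $(Y^x,F_n^x,Y^y,F_n^y)$ relative to the standard Gaussian law, evaluated at $v=(Y_1,0,Y_2,0)$. The factor $\Delta_r$ is the conditional expectation of $\phi_{Y_1}(G_0^x)\phi_{Y_2}(G_0^y)$.

\emph{The density.} Put $\varepsilon_r=|r|+n^{-1/2}$ and $|\zeta|^2=\zeta_1^2+\zeta_2^2$. Let $\Sigma$ be the covariance matrix of the six variables above. Lemma \ref{lem:cov} gives
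\[
\E\zeta^x\zeta^y=O(\varepsilon_r),\qquad \E\zeta^x\xi^y=O(|r|n^{-1/2}),\qquad\E\zeta^xF_n^y=O(n^{-1/2}).
\]
With part (c) of that lemma and $|\xi_k|\le K\sqrt n$, we obtain
\[
\|\Sigma-I\|\le C\varepsilon_r,\qquad|(\Sigma-I)v|\le C(|r|\sqrt n+\varepsilon_r|\zeta|).
\]
Since $I-\Sigma^{-1}\le\Sigma-I$,
\begin{equation}\label{eq:R}
\log\mathcal R_r\le C\varepsilon_r+\tfrac12v^T(\Sigma-I)v\le Cn|r|^3+C\varepsilon_r(1+|\zeta|^2).
\end{equation}

\emph{The borders.} The border of $G_0^x$ consists of $V^x$, $W^x$ and $S_0=S^x-\Tr G^x/n$. The variable $S_0$ is independent of $(Y^x,F_n^x)$. Its covariances with $\xi^y$, $\zeta^y$, $F_n^y$ are $O(|r|)$, $O(n^{-1/2})$ and $c_0+O(\varepsilon_r)$, where $c_0=\sqrt2\,\tau\one_{d=2}$. Its conditional mean is thus $O(|r|\sqrt n+\varepsilon_r|\zeta|)$. Its conditional variance is $1+\tau-c_0^2+O(\varepsilon_r)$. This is bounded below for small $\epsilon$, as $1+\tau-2\tau^2=(1-\tau)(1+2\tau)$.

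Let $\psi$ be the conditional density of this border relative to its unconditional law. It is a product of a factor for $W^x$ and a factor for $S_0$. By Lemma \ref{lem:cov}(b), the first has $L^2$ norm $e^{O(n\beta^2)}=e^{O(nr^4)}$. The second is a ratio of two Gaussian densities on $\R$, with the smaller variance in the numerator. A Gaussian integral then gives, uniformly in $\delta\in(0,1]$,
\begin{equation}\label{eq:psi}
\|\psi\|_{1+\delta}\le C\exp\big(C\delta nr^2+Cnr^4+C\varepsilon_r|\zeta|^2\big).
\end{equation}
The same bound holds at $y$.

\emph{The cores.} The two cores are independent of the borders and of all conditioned variables. With $\rho=|r|^{d-1}\le|r|$, they can be written as $\sqrt\rho Z+\sqrt{1-\rho}Z_1$ and $\pm\sqrt\rho Z+\sqrt{1-\rho}Z_2$, where $Z,Z_1,Z_2$ are independent. Integrate out $Z_1,Z_2$ and apply Cauchy--Schwarz. Then apply the triangle and H\"older inequalities, with $m=2(1+\delta)/\delta$. We get
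\[
\Delta_r\le\prod_{k=1,2}\E\big[\psi_k\,(\cS_\rho\phi_{Y_k})^2\big]^{1/2}\le\prod_{k=1,2}\Big(\|\phi_{Y_k}\|_1+\|\psi_k\|_{1+\delta}^{1/2}\,\|\cS_\rho\phi_{Y_k}-\E\phi_{Y_k}\|_m\Big),
\]
where $\psi_1,\psi_2$ are the two border densities and all expectations are over $G_0$. Choose $\delta$ and $\eta$ small, and then $\epsilon$ small. By \eqref{eq:psi} and Lemma \ref{lem:flat},
\[
\Delta_r\le\big(1+o(1)e^{nr^2/8}\big)e^{C\varepsilon_r|\zeta|^2}\prod_{k=1,2}\big(\|\phi_{Y_k}\|_1+e^{-L}\|\phi_{Y_k}\|_{2m}\big).
\]

\emph{Integration.} We may assume $C\varepsilon_r\le1/8$. Jensen's inequality and the second condition in \eqref{eq:hyp} give $\E[\phi e^{C\varepsilon_r\zeta^2}]\le e^{o(\sqrt n)\varepsilon_r}\E\phi$. Cauchy--Schwarz in $\zeta$ and the first condition give
\[
e^{-L}\,\E\big[\|\phi_Y\|_{2m}e^{\zeta^2/8}\big]\le Ce^{-L}\,\E_\xi\|\phi(\xi,\cdot)\|_{2m}=o(\E\phi).
\]
Now $h(r)=-r^2/2+O(r^4)$ and $\omega_{N-1}/\omega_N\sim\sqrt{n/2\pi}$. So by \eqref{eq:R}, the ratio \eqref{eq:ratio} is at most
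\[
(1+o(1))\sqrt{\frac n{2\pi}}\int_{-\epsilon}^\epsilon e^{-nr^2/2+Cn|r|^3+o(\sqrt n)\varepsilon_r}\big(1+o(1)e^{nr^2/8}\big)dr .
\]
For small $\epsilon$ this tends to one, by dominated convergence in the variable $r\sqrt n$.

Finally let $(d,\tau)=(2,-1/2)$, so that $\alpha=0$ and $\cA=[B]$. Lemma \ref{lem:cov}(c) shows that $S^x=S^y=0$ given $F^x=F^y=0$. The absolute determinant is convex in the corner entry. So \eqref{eq:KR2} can only increase if we replace $S^x,S^y$ by centered Gaussian variables of variance $1+\tau$, independent of each other and of everything else. The argument above applies to this modified vector, with $c_0=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:near}}\label{sec:near}

For a unit vector $e\in\R^n$, let $\psi_e^b(G)$ be the multiple of $\exp(-\frac\beta2|(G-b)e|^2)$ that has mean one. Let $\bar\psi^b$ be its average over $e$. Each $\psi_e^b$ is very singular, but the next lemma shows that the average is not.

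\begin{lemma}\label{lem:average}
Fix an integer $k\ge2$. Suppose that $\beta\ge cn^{2/9}$, $|b-a_*|\le Cn^{5/18}$ and $|a-b|\le\sqrt{n/\beta}$. Then
\[
\big\|\det(G-a)\,\bar\psi^b\big\|_k\le e^{Cn^{5/9}}\Lambda(a).
\]
\end{lemma}

\begin{proof}
The $k$-th power of the norm is the average of $\E[|\det(G-a)|^k\prod_i\psi^b_{e_i}]$ over independent uniform vectors $e_1,\dots,e_k$. Let $\Gamma$ be their Gram matrix, with eigenvalues $x_1,\dots,x_k\in(0,k]$. Put $n'=n-k-1$. The off-diagonal entries of $\Gamma$ have density at most $n^C(\det\Gamma)^{n'/2}$ \cite[Theorem 5.1.3]{Muirhead}.

After a conjugation, $\sum_ie_ie_i^T=\mathrm{diag}(x_1,\dots,x_k,0,\dots,0)$. The product of the $\psi_{e_i}^b$ then penalizes the $i$-th column of $G-b$ with strength $\beta x_i$. For a single column with strength $y$, the normalizing constant is
\[
\mathcal Z(y)=(1+y)^{-\frac{n-1}2}\big(1+(1+\tau)y\big)^{-\frac12}\exp\Big(-\frac{b^2y}{2(1+(1+\tau)y)}\Big).
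\]
Different penalized columns interact only through the pairs $(G_{ij},G_{ji})$ with $i<j\le k$. We have $(1+y)(1+y')-\tau^2yy'\ge(1-\tau^2)(1+y)(1+y')$, so
\[
\E\prod_i\psi_{e_i}^b\le C\prod_i\frac{\mathcal Z(\beta x_i)}{\mathcal Z(\beta)} .
\]

Write $b^2=(1+\tau)^2n'(1+\delta)$, where $|\delta|\le Cn^{-2/9}$. Define
\[
\Omega(z)=(1+\delta)u(z)-\log(1+z),\qquad u(z)=\frac z{1+z/(1+\tau)} .
\]
Then $\mathcal Z(y)\asymp e^{-b^2/(2(1+\tau))}y^{-n'/2}(1+y)^{-(k+1)/2}e^{n'\Omega(1/y)/2}$. As $\tau<1$, we have $\log(1+z)\ge z/(1+z/2)\ge u+cu^2$. Thus $\Omega(z)\le C\delta^2$ for all $z>0$. Also $\Omega(1/\beta)\ge-C(|\delta|/\beta+\beta^{-2})$. Both bounds are $O(n^{-4/9})$, and hence
\begin{equation}\label{eq:gram}
(\det\Gamma)^{n'/2}\,\E\prod_i\psi^b_{e_i}\le e^{Cn^{5/9}}\beta^{k(k+1)/2}\det(I+\beta\Gamma)^{-(k+1)/2}.
\end{equation}

Consider the Gaussian law tilted by $\prod_i\psi^b_{e_i}$. For $i\le k$, the entries in column $i$ have variance at most $C/(1+\beta x_i)$. The off-diagonal ones are centered, and $G_{ii}-b$ has mean $-b/(1+(1+\tau)\beta x_i)$. So the entries in column $i$ of $G-a$ have $L^2$ norm at most $n(1+\beta x_i)^{-1/2}$. By Lemma \ref{lem:laplace}, the tilted mean of $|\det(G-a)|^k$ is at most $n^C\Lambda(a)^k\det(I+\beta\Gamma)^{-k/2}$.

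In view of \eqref{eq:gram}, it remains to show that
\[
\beta^{k(k+1)/2}\int\det(I+\beta\Gamma)^{-k-1/2}\,d\Gamma\le C,
\]
where the integral is over positive definite matrices with unit diagonal. Replace $\Gamma$ by $D\Gamma D$, and average over diagonal $D$ with entries in $[1,2]$. This bounds the integral by a constant times the same integral over all positive definite matrices. Scaling now removes $\beta$. What is left is a matrix beta integral, which converges because the exponent $k+\frac12$ exceeds $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:near}]
Fix $\delta=1/k$ with $k\ge3$. Let $r>0$, $s\le n^{-1/9}$, $\xi_1\in B_*$ and $|\xi_2|\le K\sqrt n$. Write $\St^x$ for the event that $G^x$ lies in $\St(a_1)$.

Suppose first that $R\le n^{7/18}$. As $s\sqrt n\le n^{7/18}$, Lemma \ref{lem:column} shows that the event $\mathcal G=\{|S^x-a_1|\le Csn^{7/18}\}$ has conditional probability at least $1-e^{-cn^{7/9}}$. It also shows that the conditional density of $S^x$ is at most $C/s$.

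Take $\beta\asymp s^{-2}$ from Lemma \ref{lem:cov}(b), and let $e$ be the last basis vector. Under the law tilted by $\psi_e^b$, the triple $(H,V,W)$ has the same law as $(H^x,V^x,W^x)$ under $\E_r$. In both cases the corner entry is independent of this triple. Under the tilted law it has standard deviation of order $s$ and mean
\[
b-\frac b{1+(1+\tau)\beta}=b+O(s^2\sqrt n).
\]
On $\mathcal G$, the conditional density of $G^x$ relative to the law of $G$ is therefore at most $C\sum_b\psi_e^b$. Here $b$ runs over a grid of mesh $s$ in an interval $|b-a_1|\le C'sn^{7/18}$. There are at most $n$ grid points, and each satisfies the hypotheses of Lemma \ref{lem:average}.

The function $|\det(G-a_1)|\one_{\St(a_1)}$ is invariant under conjugation, so we may replace $\psi_e^b$ by $\bar\psi^b$. Apply H\"older's inequality and Lemma \ref{lem:average} on $\mathcal G$, and \eqref{eq:D} on its complement. This gives
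\[
\E_r[D^x\one_{\St^x}]\le e^{Cn^{5/9}}\Lambda(a_1)\big(q_n(a_1)^{1-\delta}+e^{-cn^{7/9}}\big).
\]
Put $\tilde q(a)=q_n(a)^{1-2\delta}+e^{-cn^{7/9}}$, with a smaller $c$. By H\"older's inequality and \eqref{eq:D},
\begin{align*}
\E_r[D^xD^y\one_{\St^x}]&\le\E_r[D^x\one_{\St^x}]^{1-\delta}\,\E_r[D^x(D^y)^{1/\delta}]^\delta\\
&\le e^{Cn^{5/9}}s^{1+\delta}\Lambda(a_1)\Lambda(a_2)\tilde q(a_1).
\end{align*}
If $R>n^{7/18}$, the same bound holds for $e^{-R^2/2}\E_r[D^xD^y]$, by \eqref{eq:D} alone.

We insert this into \eqref{eq:I}. On $B_*$ we have $\varrho\le e^{2n^{7/9}}$, by \eqref{eq:rhot} and the assumption on $\theta$. Also $1-\chi\le Cn^{-2/9}$. Thus $\varrho^{1-\chi/2}\le e^{Cn^{5/9}}\varrho^{1/2}$, and for both signs of $r$,
\[
\mathcal I\le e^{Cn^{5/9}}s^{-2+\delta}\sqrt{\varrho(\xi_1)\varrho(\xi_2)}\;\tilde q(a_1).
\]
As $\mathcal I$ is symmetric in $\xi_1,\xi_2$, we may replace $\tilde q(a_1)$ by $\sqrt{\tilde q(a_1)\tilde q(a_2)}$. The function $s^{-2+\delta}$ is integrable in $r$. So by \eqref{eq:rhot} and \eqref{eq:power}, the expected number of pairs is at most
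\[
e^{Cn^{5/9}}\sup_{B_*}\varrho\,\tilde q\le\exp\big(n\theta+(1-2\delta)^{-2/5}\kappa n^{3/5}+o(n^{3/5})\big).
\]
Since $\delta$ can be taken arbitrarily small, Theorem \ref{thm:mean} completes the proof.
\end{proof}

\section{Random Matrix Estimates for the Elliptic Ensemble}\label{sec:rmt}

Write $P_n(z)=\det(z-G)$ for the elliptic matrix of size $n$. For $z=x+iy$ define
\begin{gather*}
w_1(x)=e^{-\frac{x^2}{2(1+\tau)}},\qquad w_2(z)=e^{\frac{y^2-x^2}{1+\tau}}\operatorname{erfc}\Big(\sqrt{\tfrac2{1-\tau^2}}\,|y|\Big),\\
\nu(z)=\frac1{\pi\sqrt{1-\tau^2}}\,e^{-\frac{x^2}{1+\tau}-\frac{y^2}{1-\tau}} .
\end{gather*}
Then $w_2\asymp\nu/(1+|y|)$. We recall two formulas from \cite[(2.7) and Proposition 1]{FN}, which go back to \cite{LS} and \cite{Sinclair}. Their derivation is valid for all $|\tau|<1$.

First, the density of having real eigenvalues $x_1,\dots,x_k$ and eigenvalues $z_1,\dots,z_m$ in the upper half-plane, where $k+2m=n$, is
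\begin{equation}\label{eq:jpdf}
\frac{2^m}{k!\,m!\,Z_n}|\Delta(x,z,\bar z)|\prod_iw_1(x_i)\prod_jw_2(z_j).
\end{equation}
Here $\Delta$ is the Vandermonde determinant and $Z_n=2^{n(n+1)/4}(1+\tau)^{n/2}\prod_{j\le n}\Gamma(j/2)$. Note that $Z_{n+1}/Z_n=n^{O(1)}\sqrt{n!}$.

Second, let $\C_a=\{\Re z<a,\ \Im z>0\}$, and for real polynomials put
\[
U_a(P,P')=\iint_{x,x'<a}\operatorname{sgn}(x'-x)\,(Pw_1)(x)\,(P'w_1)(x')+4\int_{\C_a}\Im(\bar PP')\,w_2 .
\]
If $n$ is even, $g$ is a real polynomial and $p_j$ is real and monic of degree $j$, then
\begin{equation}\label{eq:pf}
Z_n\,\E[\det g(G)\,\one_{\St(a)}]=\operatorname{Pf}\big[U_a(gp_i,gp_j)\big]_{0\le i,j<n}.
\end{equation}

For $a\in[0,\infty]$ let $\langle P,P'\rangle_{(a)}=\int_{\Re z<a}P\bar P'\nu$, with norm $\|\cdot\|_{(a)}$. The generating function of the $\mathsf H_j$ shows that $\langle\mathsf H_i,\mathsf H_j\rangle_{(\infty)}=j!\,\delta_{ij}$.

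\begin{lemma}\label{lem:poly}
Fix $m\ge1$. For $a\in[0,\infty]$ and real $P$ of degree at most $2n$,
\begin{gather}
\|zP\|_{(a)}+\int_{-\infty}^a|P|w_1\le n^C\|P\|_{(a)},\label{eq:p1}\\
\int_a^\infty|P|w_1\le n^C\big(\|P\|_{(\infty)}^2-\|P\|_{(a)}^2\big)^{1/2}+e^{-n}\|P\|_{(\infty)},\label{eq:p2}\\
\|P\|_{(a)}^{2m}\le n^C\int_{\C_a^m}|\Delta(z,\bar z)|\prod_j|P(z_j)|^2w_2(z_j).\label{eq:p3}
\end{gather}
\end{lemma}

\begin{proof}
On any square, $\sup|P|^2$ is at most $(2n+1)^4$ times the average of $|P|^2$, as one sees by expanding in Legendre polynomials of $x$ and $y$. On a square of side $1/n$ that meets $\{|z|\le n\}$, the weight $\nu$ varies by a bounded factor. Hence, in either half-plane bounded by $\Re z=a$ and for $|z|\le n$, the function $|P|^2\nu$ is at most $n^C$ times its integral over that half-plane.

For $|z|\ge n$, Cauchy's estimates on a fixed disc in $\{\Re z<0\}$ give $|P(z)|\le n^C(C|z|)^{2n}\|P\|_{(a)}$. So $|P|^2\nu\le e^{-|z|^2/4}\|P\|_{(a)}^2$ there. These two bounds imply \eqref{eq:p1} and \eqref{eq:p2}.

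Now sample $z_1,\dots,z_m$ independently from the density proportional to $|P|^2\nu$ on $\C_a$. By the same bounds, with probability at least $1/2$ all $|z_j|\le n$ and all factors of $|\Delta(z,\bar z)|$ exceed $n^{-C}$. This gives \eqref{eq:p3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We use the link between characteristic polynomials and correlation functions, as in \cite{APS,Kiv2}. A matrix of size $n+2m$ has at most $n^m$ ordered $m$-tuples of eigenvalues in the upper half-plane. Computing their mean number from \eqref{eq:jpdf}, and using \eqref{eq:p3}, we get
\begin{equation}\label{eq:Pnorm}
\E\|P_n\|_{(\infty)}^{2m}\le n^CZ_{n+2m}/Z_n\le n^{C'}(n!)^m .
\end{equation}
Expanding in the $\mathsf H_j$ gives $P_n(a)^2\le\|P_n\|_{(\infty)}^2\Lambda(a)^2/n!$. This proves the upper bound on the moments.

Akemann, Phillips and Sommers \cite[Section 3]{APS} proved the identity
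\[
\E[P_n(a)^2]=n!\sum_{j=0}^n\frac{1-\tau^{n-j+1}}{1-\tau}\,\frac{\mathsf H_j(a)^2}{j!}.
\]
It is polynomial in $\tau$, so it holds for negative $\tau$ too. The right side is at least $c\Lambda(a)^2$. The lower bound now follows from $\|P_n(a)\|_1\ge\|P_n(a)\|_2^3/\|P_n(a)\|_4^2$.

Finally, Mehler's formula reads
\[
\sum_{j\ge0}y^j\,\mathsf H_j(a)^2/j!=(1-\tau^2y^2)^{-1/2}e^{ya^2/(1+\tau y)}.
\]
Setting $y=1$ gives the upper bound on $\Lambda$. The probability law proportional to $\mathsf H_j(a)^2/j!$ has mean $\frac{a^2}{(1+\tau)^2}+\frac{\tau^2}{1-\tau^2}$, which is at most $n$ in the stated range. By Markov's inequality, it gives mass at least $1/(n+1)$ to $\{j\le n\}$.
\end{proof}

We turn to Proposition \ref{prop:wall}. In the next two lemmas, $a=a_*-t$ with $\frac12n^{-1/4}\le t\le2n^{1/4}$. Let $\mathcal P_n$ be the space of real polynomials of degree less than $n$. Let $T_n$ be the operator on $\mathcal P_n$ that represents $\langle\cdot,\cdot\rangle_{(a)}$ with respect to $\langle\cdot,\cdot\rangle_{(\infty)}$.

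\begin{lemma}\label{lem:T}
We have $e^{-C\bar t^2}\le T_n\le1$ and
\[
\log\det T_n=-2\gamma n^{1/4}t^{7/2}+O(\bar t^{\,4}\log n).
\]
For each fixed $D$, at most $C\bar t^{\,4}$ eigenvalues of $I-T_n$ exceed $n^{-D}$. The same statements hold for $T_{n+1}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. Put $x_0=2a/(1+\tau)$ and $\Psi(x)=\Phi\big(\sqrt{\frac{1+\tau}{1-\tau}}\,(x_0-x)\big)$. For a standard Gaussian $X$ and its monic Hermite polynomials $He_j$,
\[
\langle\mathsf H_i,\mathsf H_j\rangle_{(a)}=\E[He_i(X)He_j(X)\Psi(X)].
\]
Indeed, both sides have the exponential generating function
\[
e^{uv}\,\Phi\Big(\frac{a-(1+\tau)(u+v)/2}{\sqrt{(1+\tau)/2}}\Big).
\]
So $T_n$ is the compression of multiplication by $\Psi$ to the first $n$ Hermite functions. Let $x_1,\dots,x_n$ be the eigenvalues of a GUE matrix with density proportional to $e^{-\Tr M^2/2}$. Andr\'eief's identity gives
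\begin{equation}\label{eq:andreief}
\det T_n=\E\prod_j\Psi(x_j),\qquad\det\big(I+y(I-T_n)\big)=\E\prod_j\big(1+y(1-\Psi(x_j))\big).
\end{equation}

Let $\#(x)$ be the number of $x_j>x$. We use the standard bound $\E\#(2\sqrt n+y)\le ne^{-y^2/2}$ for $y\ge0$. We also use the theorem of G\"otze and Tikhomirov \cite{GT} that
\[
\sup_x\Big|\E\#(x)-\frac1{2\pi}\int_x^\infty\sqrt{(4n-y^2)_+}\,dy\Big|\le C .
\]
Put $\Theta(x)^2=\sum_j(x_j-x)_+^2$ and $\mathcal E=\frac{1+\tau}{2(1-\tau)}\Theta(x_0)^2$. At distance $y$ from the edge, the semicircle density is $\pi^{-1}n^{1/4}\sqrt y\,(1+O(y/\sqrt n))$. Also $\int_0^1(1-y)^2\sqrt y\,dy=\frac{16}{105}$ and $n^{1/4}\bar t^{\,3/2}\le\bar t^{\,4}$. Hence
\begin{equation}\label{eq:gue}
\begin{gathered}
\E\mathcal E=2\gamma n^{1/4}t^{7/2}+O(\bar t^{\,4}),\\
\E\#(x_0-\bar t)\le C\bar t^{\,4},\qquad\E\Theta(x_0-2\bar t)^2\le C\bar t^{\,6}.
\end{gathered}
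\end{equation}

\emph{The smallest eigenvalue.} A unit vector in the span of the first $n$ Hermite functions has mass at most $\E\#(2\sqrt n+\bar t)\le\frac12$ to the right of $2\sqrt n+\bar t$. So $T_n\ge\frac12\Psi(2\sqrt n+\bar t)\ge e^{-C\bar t^2}$.

\emph{The determinant.} The function $-\log\Phi(-y)-y_+^2/2$ is non-negative. It is at most $C\log(2+y_+)$, and at most $Ce^{-y^2/2}$ for $y<0$. So Jensen's inequality and \eqref{eq:gue} give the lower bound, and moreover $\det T_n\le\E e^{-\mathcal E}$.

Now $\mathcal E$ is a convex function of a Gaussian matrix. For such functions, Paouris and Valettas \cite{PV} proved that $\P(\mathcal E\le\E\mathcal E-y\sqrt{\Var\mathcal E})\le e^{-cy^2}$ for all $y>1$. Thus $\E e^{-\mathcal E}\le C\exp(-\E\mathcal E+C\Var\mathcal E)$. As $\mathcal E$ is a multiple of $\int_{x_0}^\infty(x-x_0)\#(x)\,dx$, the required bound $\Var\mathcal E\le C\bar t^{\,4}\log n$ follows from the tail bound above and
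\[
\sup_x\Var\#(x)\le C\log n .
\]

To see this last bound, let $\mathsf K$ be the GUE kernel, so that $\Var\#(x)=\iint_{y<x<y'}\mathsf K^2$. The kernel $(y-y')\mathsf K(y,y')$ has rank two and squared Hilbert--Schmidt norm $2n$. Its restriction to $[x-2\ell,x+2\ell]$ is a commutator of operator norm at most $4\ell$. So each region $\ell\le y'-y\le2\ell$ contributes at most $32$. The region $y'-y\ge n$ contributes $O(1)$. So does the region $y'-y\le1/n$, as $|\mathsf K|\le Cn$. There remain $O(\log n)$ dyadic scales.

\emph{The approximate rank.} Take $y=n^{2D}$ in \eqref{eq:andreief}. The factors with $x_j\le x_0-\bar t$ have product at most $2$. Also $\#(x_0-\bar t)\le\Theta(x_0-2\bar t)^2/\bar t^{\,2}$, and $\Theta$ is a $1$-Lipschitz function of the matrix. Since $\log y=o(\bar t^{\,2})$, Gaussian concentration and \eqref{eq:gue} give
\[
\log\det\big(I+y(I-T_n)\big)\le C\bar t^{\,4}\log y .
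\]
Each eigenvalue of $I-T_n$ above $n^{-D}$ contributes at least $\frac12\log y$ to the left side. The proof for $T_{n+1}$ is the same.
\end{proof}

\begin{lemma}\label{lem:compare}
For even $n$ and $k=0,1$,
\[
\E[P_n(a)^k\one_{\St(a)}]^2=\Lambda(a)^{2k}\det T_n\cdot e^{O(\bar t^4\log n)} .
\]
\end{lemma}

\begin{proof}
Let $g(z)=(a-z)^k$ and $\mathcal V=g\mathcal P_n$. Let $\mathsf U$ be the matrix of $U_a$ in a $\langle\cdot,\cdot\rangle_{(a)}$-orthonormal basis $(v_i)$ of $\mathcal V$. Let $\mathsf U_\infty$ be the corresponding matrix for $a=\infty$ and $k=0$. Let $T_{\mathcal V}$ be the compression of $T_{n+1}$ to $\mathcal V$.

For $\langle\cdot,\cdot\rangle_{(\infty)}$, the Gram determinant of $(g\mathsf H_j)_{j<n}$ is $\Lambda(a)^{2k}\prod_{j<n}j!$. Indeed, when $k=1$, adjoining the constant $1$ gives a monic basis of $\mathcal P_{n+1}$, and the squared distance from $1$ to $\mathcal V$ is $n!/\Lambda(a)^2$. Squaring \eqref{eq:pf} therefore gives
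\[
\E[P_n(a)^k\one_{\St(a)}]^2=\Lambda(a)^{2k}\det T_{\mathcal V}\,\frac{\det\mathsf U}{\det\mathsf U_\infty}.
\]
Both $\mathcal V$ and $\mathcal P_n$ are hyperplanes in $\mathcal P_{n+1}$. So $\det T_{\mathcal V}=e^{O(\bar t^2)}\det T_n$, by interlacing and Lemma \ref{lem:T}. It remains to compare $\mathsf U$ with $\mathsf U_\infty$.

We first claim that $\|\mathsf U^{\pm1}\|\le n^C$. The bound for $\mathsf U$ follows from \eqref{eq:p1}. For the inverse we use the identity
\[
\sum_{i,j}(\mathsf U^{-1})_{ij}v_i(z)v_j(z')=\pm(z-z')\frac{Z_{n-2}\,\E[(gP_{n-2})(z)\,(gP_{n-2})(z')\,P_{n-2}(a)^k\one_{\St(a)}]}{Z_n\,\E[P_n(a)^k\one_{\St(a)}]} .
\]
To prove it, take $z,z'$ real and note that the left side is independent of the basis. Use $g$ times the monic polynomials $1$, $y-z$ and $(y-z)(y-z')y^j$ for $0\le j\le n-3$. Only the term indexed by the first two of these survives. That entry of the inverse is a ratio of two Pfaffians, both evaluated by \eqref{eq:pf}.

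Taking the $\|\cdot\|_{(a)}$ norm in both variables, and using \eqref{eq:p1}, we obtain
\[
\|\mathsf U^{-1}\|_{HS}\le n^C\,\frac{Z_{n-2}\,\E[\|gP_{n-2}\|_{(a)}^2P_{n-2}(a)^k\one_{\St(a)}]}{Z_n\,\E[P_n(a)^k\one_{\St(a)}]} .
\]
By \eqref{eq:p3} and \eqref{eq:jpdf}, this fraction is at most $n^C$ times the mean number of non-real eigenvalues under the law tilted by $P_n(a)^k\one_{\St(a)}$. That mean is at most $n$, which proves the claim. The same proof gives $\|\mathsf U_\infty^{\pm1}\|\le n^C$.

Now fix a large $D$. By Lemma \ref{lem:T}, there is a subspace $\mathcal V_0\subset\mathcal V\cap\mathcal P_n$ of dimension $n-O(\bar t^{\,4})$ on which $\|P\|_{(\infty)}^2-\|P\|_{(a)}^2\le n^{-D}\|P\|_{(\infty)}^2$. By \eqref{eq:p1} and \eqref{eq:p2}, the forms $U_a$ and $U_\infty$ differ on $\mathcal V_0$ by at most $n^{C-D/2}$ in norm.

Take a basis of $\mathcal V_0$ that is orthogonal for both inner products. Normalize and extend it to form the two bases that define $\mathsf U$ and $\mathsf U_\infty$. Then $\mathsf U_\infty^{-1}\mathsf U-I$ is the sum of a matrix of rank $O(\bar t^{\,4})$ and a matrix of norm at most $1/n$. Thus all singular values of $\mathsf U_\infty^{-1}\mathsf U$ lie in $[n^{-C},n^C]$, and all but $O(\bar t^{\,4})$ of them are within $1/n$ of one. Their product is $e^{O(\bar t^4\log n)}$.
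\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
For even $n$, the first claim follows from Lemmas \ref{lem:T} and \ref{lem:compare}. For general $n$, put
\[
M_n^k(a)=\big(w_1(a)/\sqrt{n!}\big)^k\,\E[P_n(a)^k\one_{\St(a)}].
\]
By Lemma \ref{lem:moments}, the claim is that $\log M_n^k(a)=-\gamma n^{1/4}t^{7/2}+O(\bar t^{\,4}\log n)$ for $k=0,1$. Changing $n$ by one, or $a$ by $O(1/n)$, alters the right side only within its error.

Let $a'=a+1/n$. In \eqref{eq:jpdf} for size $n+1$, keep only the configurations with one eigenvalue in $(a,a')$ and all others in $\{\Re z<a\}$. On $\St(a)$, the polynomial $P_n$ is positive and increasing on $[a,\infty)$. This gives
\begin{equation}\label{eq:parity}
M_{n+1}^k(a')\ge n^{-C}M_n^{k+1}(a),\qquad k=0,1 .
\end{equation}
Let $n$ be odd. Applying \eqref{eq:parity} from size $n-1$, and using $M^2_{n-1}\ge(M^1_{n-1})^2/M^0_{n-1}$, proves both lower bounds. Applying it from size $n$ proves the upper bound for $M_n^1$. Finally, a matrix of odd size has a real eigenvalue, so
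\[
q_n(a)\le\frac{Z_{n-1}}{Z_n}\E\Big[\one_{\St(a)}\int_{-\infty}^a|P_{n-1}|w_1\Big]\le n^C\sqrt{q_{n-1}(a)\,q_{n+1}(a)} .
\]
The second step uses \eqref{eq:p1} and Cauchy--Schwarz, followed by \eqref{eq:p3} and \eqref{eq:jpdf}. This is the upper bound for $M_n^0=q_n$.

For the last claim, let $a=a_*+\epsilon\sqrt n$. The GUE representation gives $\Tr(I-T_n)=\E\sum_j(1-\Psi(x_j))\le e^{-cn}$. By \eqref{eq:jpdf}, the mean number of eigenvalues with real part at least $a$ is at most
\[
\frac{n^C}{\sqrt{n!}}\,\E\int_a^\infty|P_{n-1}|w_1+\frac{n^C}{n!}\,\E\big[\|P_{n-2}\|_{(\infty)}^2-\|P_{n-2}\|_{(a)}^2\big].
\]
This is exponentially small, by \eqref{eq:p2} and \eqref{eq:Pnorm}.
\end{proof}

\appendix
\section{Covariances and Conditional Laws}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
All covariances are obtained by differentiating
\[
\E[(u\cdot f(x))(u'\cdot f(y))]=(u\cdot u')(x\cdot y)^d+\tau d\,(u\cdot y)(u'\cdot x)(x\cdot y)^{d-1}
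\]
and $\E[(u\cdot f(x))\,\xi(y)]=\sqrt\alpha\,(u\cdot y)(x\cdot y)^d$; compare \cite[Appendix A]{Kiv}. Let $e,e'$ be the last basis vectors at $x,y$. Then $e\cdot y=e'\cdot x=s$ and $e\cdot e'=-r$. Taking $u=e$ and $u'=e'$, and differentiating in $x$ along $e$, gives (c).

For $i,j,k,l<n$ we get $\E H^x_{ij}H^y_{kl}=r^{d-1}(\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk})$. We also find that $H^x$ and $H^y$ are uncorrelated with $f(z)$ and $\xi(z)$ for every $z$ in the span of $x$ and $y$. The other correlations in (a) vanish by the symmetries $e_i\mapsto-e_i$.

Next, $\E F_i^xF_i^y=r^d$, $\E W_i^xF_i^y=\sqrt d\,r^{d-1}s$ and $\E V_i^xF_i^y=\tau\sqrt d\,r^{d-1}s$. Hence
\[
F_i^y-r^dF_i^x-\sqrt d\,r^{d-1}sW_i^x
\]
is independent of $(F_i^x,V_i^x,W_i^x)$ and has variance $1-r^{2d}-dr^{2d-2}s^2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:column}]
Parametrize the great circle through $x$ and $y$ by arc length, so that these points are at $-\vartheta$ and $\vartheta$. Then $\vartheta\asymp s$. Let $\varphi$ be the component of $f$ tangent to the circle, and let $\varphi_i=e_i\cdot f$ for $i<n$. These are trigonometric polynomials of bounded degree, whose coefficients have bounded variance. They satisfy
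\[
\varphi'(-\vartheta)=\sqrt d\,(S^x-a_1),\qquad\varphi_i'(-\vartheta)=\sqrt d\,W_i^x .
\]
By Cauchy--Schwarz and the formula for $p_r$, the conditional means of their coefficients are at most $C\big(\sum_\pm(1-g_\pm)\xi_\pm^2\big)^{1/2}$. Under the conditioning, all these functions vanish at $\pm\vartheta$. By Rolle's theorem, their first derivatives at $-\vartheta$ are at most $2\vartheta$ times the supremum of their second derivatives. This proves the first claim.

The conditional mean of $\varphi$ has the form $\xi_+m_++\xi_-m_-$. For small $s$ we have $|g_-|\ge1$, so the argument above gives $|\xi_-m_-'(-\vartheta)|\le CsR$. The reflection that exchanges $x$ and $y$ shows that $m_+$ is odd. It therefore vanishes at the three points $0,\pm\vartheta$. As its coefficients are bounded, $|m_+'(-\vartheta)|\le Cs^2$. This proves the bound on the mean.

Finally, given $\varphi(\pm\vartheta)=0$, the derivative $\varphi'(-\vartheta)$ is $-2\vartheta$ times the second divided difference of $\varphi$ at $(-\vartheta,-\vartheta,\vartheta)$. Express the conditioned variables through divided differences as well. As $\vartheta\to0$, we see that $\vartheta^{-2}\Var_r\varphi'(-\vartheta)$ converges to the variance of $\varphi''(0)$ given $(\xi,\xi',\varphi,\varphi')(0)$, provided these five variables are linearly independent.

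By \eqref{eq:decomp}, $\varphi=c_1\xi'+c_2\eta$ with $c_1,c_2\ne0$, where $\eta$ is independent of $\xi$ and has covariance $\cos^{d-1}$. Since $p\ge3$, the variables $(\xi,\xi',\xi'',\xi''')(0)$ are linearly independent, and so are $(\eta,\eta')(0)$. In a vanishing combination of our five variables, the coefficient of $\varphi''$ must therefore be zero. Then those of $\varphi$ and $\varphi'$ are zero, and then the rest. So the limit is positive, and $\Var_rS^x\asymp s^2$.
\end{proof}

\end{document}
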